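\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Sub}{\operatorname{Sub}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Finite lattices of equational theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice with thirteen elements is constructed which is a $0,1$-sublattice of a lattice of equational theories, but is not isomorphic to any such lattice. Hence no strengthening of Lampe's zipper condition by universal sentences can solve the Birkhoff--Mal'cev problem, even for finite lattices. The reason is that a certain finite configuration of theories forces a representation by rational vector spaces, and with it infinitely many further theories.
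\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the shape of the lattice formed by the subvarieties of a variety of algebras. It is convenient to work with the dual lattice, whose elements are sets of equations.

\begin{df}\label{df:L}
An \emph{equational theory} is a set of equations of some similarity type that is closed under logical consequence. If $\Sigma$ is an equational theory, then $L(\Sigma)$ is the lattice of all equational theories of the same type that contain $\Sigma$. A \emph{lattice of equational theories} is a lattice isomorphic to some $L(\Sigma)$.
\end{df}

Operations are finitary, and there may be any number of them. The least and greatest elements of a lattice are usually written $0$ and $1$. The congruence lattice of an algebra $A$ is $\Con A$, and $s\equiv_\theta t$ means $(s,t)\in\theta$. An element $o$ of a monoid is a \emph{left zero} if $os=o$ for all $s$, and a \emph{zero} if in addition $so=o$ for all $s$. The first part of the next proposition goes back to McKenzie \cite{McK} and Newrly \cite{New}, and the second is folklore.

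\begin{pro}\label{pro:monoid}
\leavevmode
\begin{enumerate}
\item Every lattice of equational theories is isomorphic to $\Con A$ for an algebra $A$ one of whose operations is a monoid multiplication with a left zero.
\item If $M$ is a monoid with a zero, then $\Con M$ is a lattice of equational theories.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Let $F$ be the free model of $\Sigma$ on $x_0,x_1,\dots$. Then $L(\Sigma)$ is isomorphic to the lattice of fully invariant congruences of $F$. Let $st$ be the result of substituting $t$ for $x_0$ in $s$. This product is associative, with identity $x_0$ and left zero $x_1$, and every fully invariant congruence respects it. Let $A$ be $F$ with the product and all endomorphisms of $F$ added as operations.

(2) Let $e$ be the identity and $o$ the zero. Take a constant $d$ and a unary symbol $f_s$ for each $s\in M$, and let $\Sigma$ be generated by
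\[
f_s(f_t(x))=f_{st}(x),\qquad f_e(x)=x,\qquad f_o(x)=d.
\]
Modulo $\Sigma$, every term has the form $f_s(x)$. An equation $f_s(x)=f_t(y)$ with distinct variables is equivalent to the pair $f_s(x)=f_o(x)$, $f_t(x)=f_o(x)$, as one sees by substituting $d$ for either variable. So a theory $T\supseteq\Sigma$ is generated over $\Sigma$ by its equations $f_s(x)=f_t(x)$. The corresponding pairs $(s,t)$ form a congruence of $M$. Every congruence $\theta$ arises in this way, from the theory of $M/\theta$ with $f_s$ acting by left multiplication.
\end{proof}

Birkhoff \cite{Bir} and Mal'cev \cite{Mal68} asked which lattices are lattices of subvarieties. Each $L(\Sigma)$ is algebraic with compact $1$, and for some time it was conjectured that there is no other restriction. Je\v zek \cite{Jez} showed that every algebraic lattice with countably many compact elements occurs as an interval of some $L(\Sigma)$. McKenzie \cite{McK} found finite lattices that do not occur for locally finite varieties. Lampe \cite{Lam86} refuted the conjecture by proving the \emph{zipper condition}: if $\bigvee_i a_i=1$ and $a_i\wedge c=z$ for all $i$, then $c=z$. Stronger conditions were found by Ern\'e \cite{Ern}, by Tardos, and by Lampe \cite{Lam91}.

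On the positive side, classes of representable lattices were given by Je\v zek, Pudl\'ak and T\r uma \cite{JPT}. Pigozzi and Tardos \cite{PT} represented all algebraic lattices with completely join irreducible $1$. Nurakunov \cite{Nur} described the lattices $L(\Sigma)$ as the congruence lattices of certain enriched monoids, but no description in terms of lattices is known. These results are surveyed in \cite[Appendix III]{AN}.

By a \emph{law} is meant a universal first-order sentence in $\vee,\wedge,0,1$ that holds in every lattice of equational theories. A finite lattice satisfies all laws just in case it is isomorphic to a $0,1$-sublattice of some $L(\Sigma)$, since otherwise the sentence excluding it as a $0,1$-sublattice is a law. To the best of my knowledge, every restriction found so far on finite lattices of equational theories is a law. This leaves the question whether the laws suffice for finite lattices, so that the finite case of the problem could be solved by completing Lampe's list.

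The answer given below is negative. The Birkhoff--Mal'cev problem itself is not solved here.

\section{Results and applications}

The main theorem is stated first and then applied. Its proof occupies Section \ref{sec:proof}. The lattice of subspaces of a vector space $V$ is written $\Sub V$.

\begin{df}\label{df:diamond}
An interval $[w,u]$ of a lattice is \emph{spanned by a diamond} if it has elements $a,b,c$ such that
\[
a\wedge b=a\wedge c=b\wedge c=w,\qquad a\vee b=a\vee c=b\vee c=u.
\]
\end{df}

\begin{thm}\label{thm:main}
Let $L$ be a lattice of equational theories or, more generally, the congruence lattice of an algebra as in Proposition \ref{pro:monoid}(1). Suppose that $[w,u]$ is spanned by a diamond and that some $v\in L$ satisfies
\[
v\wedge u\le w,\qquad v\vee w\ne 1,\qquad v\vee u=1.
\]
Then the following hold.
\begin{enumerate}
\item There are a nonzero vector space $V$ over $\Q$ and a lattice homomorphism $\theta\mapsto V_\theta$ from $[w,u]$ to $\Sub V$, with $V_w=0$ and $V_u=V$.
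\item The interval $[w,u]$ contains an infinite antichain.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:quasi}
Every finite lattice of equational theories satisfies the following quasi-identity: if $[w,u]$ is spanned by a diamond, $v\wedge u\le w$, and $v\vee u=1$, then $v\vee w=1$.
\end{cor}

For $v=0$ this says that a nontrivial diamond cannot have $1$ as its top, which is a consequence of the zipper condition. For general $v$ the quasi-identity is not a law. The following construction shows this.

\begin{df}\label{df:Gamma}
Let $\Lambda$ be a lattice with least element $\bot$ and greatest element $\top\ne\bot$. The lattice $\Gamma(\Lambda)$ consists of four elements $0<v<m<1$ together with elements $x^-$ and $x^+$ for $x\in\Lambda$. These are all distinct, except that $\bot^+=\bot^-$. The elements $x^-$ and $x^+$ are ordered as the pairs $(x,0)$ and $(x,1)$ in $\Lambda\times\{0,1\}$ with $(\bot,1)$ deleted. Each $x^-$ is below $m$, the least element is $0$, the greatest is $1$, and there are no other comparabilities.
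\end{df}

Thus, for all $x,y\in\Lambda$ and all $z\ne\bot$,
\begin{equation}\label{eq:table}
\begin{aligned}
x^-\wedge y^\pm&=(x\wedge y)^-, & x^-\vee y^-&=(x\vee y)^-,\\
x^+\wedge y^+&=(x\wedge y)^+, & z^+\vee y^\pm&=(z\vee y)^+,\\
v\wedge x^\pm&=0, & v\vee x^-&=m,\\
m\wedge x^\pm&=x^-, & v\vee z^+&=m\vee z^+=1.
\end{aligned}
\end{equation}
If $a,b,c$ is a diamond spanning $\Lambda$, then $a^+,b^+,c^+$ is a diamond spanning $[\bot^-,\top^+]$. In that case $w=\bot^-$, $u=\top^+$ and $v$ satisfy the hypotheses of Theorem \ref{thm:main}. Figure \ref{fig} shows $\Gamma(M_3)$, where $M_3$ is the five-element diamond.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95,inner sep=2pt]
\node (z) at (0,0) {$0$};
\node (v) at (-2,2) {$v$};
\node (w) at (1,1) {$\bot^-$};
\node (a) at (0,2) {$a^-$};
\node (b) at (1,2) {$b^-$};
\node (c) at (2,2) {$c^-$};
\node (t) at (1,3) {$\top^-$};
\node (A) at (3,3) {$a^+$};
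\node (B) at (4,3) {$b^+$};
\node (C) at (5,3) {$c^+$};
\node (u) at (4,4) {$\top^+$};
\node (m) at (-1,4) {$m$};
\node (o) at (1,5) {$1$};
\draw (z)--(v)--(m)--(o)--(u)--(t)--(m) (z)--(w);
\draw (w)--(a)--(t) (w)--(b)--(t) (w)--(c)--(t);
\draw (a)--(A)--(u) (b)--(B)--(u) (c)--(C)--(u);
\end{tikzpicture}
\caption{The lattice $\Gamma(M_3)$.}\label{fig}
\end{figure}

\begin{lem}\label{lem:embed}
Let $V$ be a nonzero vector space over $\Q$, and let $\Lambda$ be a $0,1$-sublattice of $\Sub V$. Then $\Gamma(\Lambda)$ is isomorphic to a $0,1$-sublattice of a lattice of equational theories.
\end{lem}

\begin{proof}
Order $V$ lexicographically with respect to an ordered basis, and let $P$ be the set of strictly positive vectors. Let
\[
M=\{0\}\cup P\cup P'\cup\{\infty\},
\]
where $P'=\{p'\mid p\in P\}$ is a second copy of $P$. Extend the addition of $P$ commutatively by the rules that $0$ is neutral, $\infty$ is absorbing, and $p'+q=p'+q'=(p+q)'$. Then $M$ is a monoid with zero element $\infty$, and $J=P'\cup\{\infty\}$ is an ideal. By Proposition \ref{pro:monoid}(2) it suffices to embed $\Gamma(\Lambda)$ in $\Con M$. Define equivalence relations on $M$ as follows, where $U\in\Lambda$.
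\begin{enumerate}
\item The nontrivial classes of $v$ are the pairs $\{p,p'\}$ with $p\in P$.
\item The classes of $m$ are $\{0\}$ and its complement.
\item The classes of $U^+$ are $J$ and the nonempty intersections of $P\cup\{0\}$ with cosets of $U$.
\item The classes of $U^-$ are $J$, $\{0\}$, and the nonempty intersections of $P$ with cosets of $U$.
\end{enumerate}
All of these are preserved by translations, so they are congruences. For $U=0$ the last two coincide. Otherwise they are distinct from each other, from equality, and from the universal relation. For instance, if $U\not\subseteq W$ then $U\setminus W$ contains some $p\in P$, and $(p,2p)$ lies in $U^-$ but not in $W^+$.

The meets in \eqref{eq:table} are immediate. For the joins, let $U,W\in\Lambda$ and $p,q\in P$, with $q-p=s+t$, $s\in U$ and $t\in W$. One of $p+s$ and $p+t$ is positive. This is clear if $s\ge0$ or $t\ge0$, and otherwise $p+s>q$. So $p$ and $q$ are linked by one step in $U^-$ and one in $W^-$, which gives $U^-\vee W^-=(U+W)^-$.

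If $U\ne0$, then $U^+$ links $0$ to an element of $P\cap U$, and it follows that $U^+\vee W^\pm=(U+W)^+$. Finally, $v\vee U^-$ links each $p\in P$ to $p'$ and hence to $\infty$, so it equals $m$. If $U\ne0$, then $v\vee U^+$ properly contains $m$ and is therefore universal.
\end{proof}

\begin{thm}\label{thm:thirteen}
The thirteen-element lattice $\Gamma(M_3)$ is a $0,1$-sublattice of a lattice of equational theories, and so it satisfies every law. However, any lattice of equational theories in which it embeds with $1$ preserved is infinite. In particular, $\Gamma(M_3)$ is not a lattice of equational theories.
\end{thm}

\begin{proof}
Three distinct lines in $\Q^2$ generate a copy of $M_3$, so Lemma \ref{lem:embed} gives the first assertion. The second follows from Theorem \ref{thm:main}(2).
\end{proof}

\begin{rem}\label{rem:finite}
The embedding is already possible for a finitely based theory of finite type. Take the two axes and the diagonal of $\Q^2$, and replace $P$ by $\mathbb N^2\setminus\{(0,0)\}$. Each of the three lines meets this $P$, and each point of $P$ can be moved to $(1,1)$ inside $P$ along any two of the three directions. So the conclusions in the proof of Lemma \ref{lem:embed} persist. Now $M$ is a finitely generated commutative monoid, and it is finitely presented by R\'edei's theorem \cite{Red}. In the proof of Proposition \ref{pro:monoid}(2), one unary symbol for each generator suffices.
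\end{rem}

The first part of Theorem \ref{thm:main} gives a converse to Lemma \ref{lem:embed}.

\begin{thm}\label{thm:classify}
Let $\Lambda$ be a nontrivial simple bounded lattice spanned by a diamond. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda$ is isomorphic to a $0,1$-sublattice of $\Sub V$ for some vector space $V$ over $\Q$.
\item[(ii)] $\Gamma(\Lambda)$ embeds in a lattice of equational theories with $0$ and $1$ preserved.
\item[(iii)] $\Gamma(\Lambda)$ embeds in a lattice of equational theories with $1$ preserved.
\end{enumerate}
\end{thm}

\begin{proof}
Only the implication from (iii) to (i) remains to be shown. Let $a,b,c$ span $\Lambda$, and apply Theorem \ref{thm:main}(1) to $[\bot^-,\top^+]$. The map $x\mapsto V_{x^-}$ is a lattice homomorphism on $\Lambda$ that sends $\bot$ to $0$. Since $a^+\vee b^-=\top^+$ and $a^+\wedge b^+=\bot^-$, both $V_{b^-}$ and $V_{b^+}$ are complements of $V_{a^+}$. One contains the other, so they are equal. Likewise $V_{a^-}=V_{a^+}$, and hence $V_{\top^-}=V$. The homomorphism is therefore not constant, and it is injective because $\Lambda$ is simple.
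\end{proof}

\begin{cor}\label{cor:char}
Let $D$ be a division ring and $\Lambda$ the lattice of $D$-subspaces of $D^4$. Then $\Gamma(\Lambda)$ embeds in a lattice of equational theories with $1$ preserved if and only if $D$ has characteristic $0$.
\end{cor}

\begin{proof}
The lattice $\Lambda$ is simple, and it is spanned by $D^2\times0$, $0\times D^2$ and the diagonal. In characteristic $0$, condition (i) holds with $V=D^4$.

Conversely, let $h$ be an embedding as in (i). The argument is von Staudt's. Fix independent vectors $e_1,e_2,e_3$, and write $\langle i,j,k\rangle$ for the span of $ie_1+je_2+ke_3$. Put $E_r=De_r$. The spaces $h(E_r)$ are independent, and $h\langle1,-1,0\rangle$ and $h\langle1,0,-1\rangle$ are graphs of isomorphisms between them. So the three spaces can be identified with a single space $X\ne0$, in such a way that these graphs become $\{(x,-x,0)\mid x\in X\}$ and $\{(x,0,-x)\mid x\in X\}$. The equalities
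\begin{align*}
\langle0,1,-1\rangle&=(\langle1,-1,0\rangle+\langle1,0,-1\rangle)\cap(E_2+E_3),\\
\langle1,-n,-1\rangle&=(\langle1,-n,0\rangle+E_3)\cap(\langle1,0,-1\rangle+E_2),\\
\langle1,-n-1,0\rangle&=(\langle1,-n,-1\rangle+\langle0,1,-1\rangle)\cap(E_1+E_2)
\end{align*}
hold in $\Lambda$, and the same computations are valid in $X^3$. By induction,
\[
h\langle1,-n,0\rangle=\{(x,-nx,0)\mid x\in X\}\qquad(n\ge1).
\]
This is not $h(E_1)$, so $n\ne0$ in $D$.
\end{proof}

\begin{cor}\label{cor:basis}
No finite set of laws implies all laws, even for finite lattices of length $7$.
\end{cor}

\begin{proof}
For a prime $p$ let $\Gamma_p=\Gamma(\Sub\mathbb F_p^4)$. This is a finite lattice of length $7$, and it violates some law by Corollary \ref{cor:char}. Any nonprincipal ultraproduct of the $\Gamma_p$ has the form $\Gamma(\Sub K^4)$ for a field $K$ of characteristic $0$. By Theorem \ref{thm:classify} and Corollary \ref{cor:char}, it satisfies every law. Hence each single law holds in $\Gamma_p$ for all sufficiently large $p$.
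\end{proof}

The lattice containing $\Gamma(M_3)$ in Theorem \ref{thm:thirteen} is necessarily infinite. I do not know whether every $0,1$-sublattice of a \emph{finite} lattice of equational theories is again a lattice of equational theories.

\section{The proof of the main theorem}\label{sec:proof}

By Proposition \ref{pro:monoid} it may be assumed that $L=\Con A$, where $A$ has a monoid multiplication with identity $e$ and left zero $o$. Fix $v,w,u$ as in Theorem \ref{thm:main} and a diamond $a,b,c$ spanning $[w,u]$. Put $m=v\vee w$. Then $m\ne1$ and $m\vee u=1$.

The plan is as follows. The congruence $v$ is used to make each $u$-class that meets the $m$-class of $e$ behave as though it had a two-sided identity. The diamond turns a direct limit of such classes into a commutative monoid. The left zero supplies an element of infinite order, so this monoid spans a nonzero rational vector space. In that space the diamond gives three directions, and each positive integer slope then yields a further congruence of $A$.

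\begin{lem}\label{lem:nonunit}
After interchanging $a$ and $c$ if necessary, there are $y,g\in A$ such that $y\equiv_m e$, $y\equiv_c g$, and $g^k\not\equiv_m e$ for all $k\ge1$.
\end{lem}

\begin{proof}
Let $I$ be the set of elements that are invertible in the monoid $A/m$. It contains $e$ and is a union of $m$-classes. It does not contain $o$. Indeed, $ot\equiv_m e$ would give $o\equiv_m e$, and then $s=es\equiv_m os=o$ for all $s$, contrary to $m\ne1$.

Since $m\vee a\vee c=1$, one of $a$ and $c$ relates some $s\in I$ to some $s'\notin I$. Suppose that $c$ does. Let $t$ be an inverse of $s$ modulo $m$, and put $y=st$ and $g=s't$. Then $g\notin I$, so no positive power of $g$ is congruent to $e$ modulo $m$.
\end{proof}

The next lemma is the only place where the hypothesis $v\wedge u\le w$ is used.

\begin{lem}\label{lem:shift}
For every $t\equiv_m e$ there are $p,q\equiv_m e$ such that
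\[
p\,z\,t\,q\equiv_w p\,t\,z\,q\qquad\text{for all }z\equiv_u t.
\]
\end{lem}

\begin{proof}
The first step is to find $p,p',q,q'$ in the $m$-class of $e$ with
\begin{equation}\label{eq:pads}
p\equiv_w p'\equiv_v pt,\qquad q\equiv_w q'\equiv_v tq.
\end{equation}
This is done by induction along a path from $e$ to $t$ whose steps lie in $v$ or in $w$. For $t=e$ take all four elements to be $e$. Suppose that \eqref{eq:pads} holds for $t$, and let $\tilde t$ be the next point of the path. If $\tilde t\equiv_v t$, then the same four elements work for $\tilde t$. If $\tilde t\equiv_w t$, then
\[
pt\equiv_w p'\tilde t\equiv_v (pt)\tilde t,\qquad
tq\equiv_w \tilde tq'\equiv_v \tilde t(tq),
\]
so $pt,\ p'\tilde t,\ tq,\ \tilde tq'$ work for $\tilde t$.

Now let $z\equiv_u t$. By \eqref{eq:pads} and $w\le u$,
\[
p'ztq\equiv_v ptztq\equiv_v ptzq',\qquad
p'ztq\equiv_u pttq\equiv_u ptzq'.
\]
Since $v\wedge u\le w$, it follows that $pztq\equiv_w p'ztq\equiv_w ptzq'\equiv_w ptzq$.
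\end{proof}

From now on $A$ is replaced by $A/w$. The congruence $m$ and the members of $[w,u]$ are regarded as congruences of this quotient, and $w$ becomes equality. By Lemma \ref{lem:shift}, for each $t\equiv_m e$ there is a binary polynomial $\mu(z,z')=pzz'q$ such that
\begin{equation}\label{eq:mu}
\mu(z,t)=\mu(t,z)\ \text{ for }z\equiv_u t,\qquad
\mu(z,z')\equiv_m zz'\ \text{ for all }z,z'.
\end{equation}

\begin{df}\label{df:web}
A \emph{web} is a set with three equivalence relations $a,b,c$, any two of which meet in equality and join to the universal relation. If $Y$ and $Z$ are webs, a map $Y^r\to Z$ is \emph{compatible} if it preserves $a$, $b$ and $c$ in each variable.
\end{df}

Each $u$-class of $A$ is a web, and polynomials induce compatible maps between $u$-classes. A compatible map is determined by its values on the coordinate axes, in the following sense.

\begin{lem}\label{lem:rigid}
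Let $Y$ and $Z$ be webs, let $y_*\in Y$, and let $h,h':Y^r\to Z$ be compatible. If $h$ and $h'$ agree on all tuples having at most one coordinate different from $y_*$, then $h=h'$.
\end{lem}

\begin{proof}
First let $r=2$. Let $S$ be the set of $z$ such that $h(z,t)=h'(z,t)$ for all $t$. Then $y_*\in S$. Suppose that $z\in S$ and $z'\equiv_a z$, and let
\[
T=\{t\mid h(z',t)=h'(z',t)\}.
\]
Then $y_*\in T$. If $t\in T$ and $t'\equiv_\theta t$ with $\theta\in\{b,c\}$, then
\begin{gather*}
h(z',t')\equiv_a h(z,t')=h'(z,t')\equiv_a h'(z',t'),\\
h(z',t')\equiv_\theta h(z',t)=h'(z',t)\equiv_\theta h'(z',t').
\end{gather*}
As $a\wedge\theta$ is equality, $t'\in T$. Since $b\vee c$ is universal, $T=Y$, and so $z'\in S$. Thus $S$ is a union of $a$-classes. By symmetry it is a union of $b$-classes, so $S=Y$.

For general $r$, use induction on the number of coordinates different from $y_*$. If there are at least two, let two of them vary, fix all the others, and apply the case $r=2$.
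\end{proof}

Let $y$ and $g$ be as in Lemma \ref{lem:nonunit}, and put $y_0=y$. Given $y_i\equiv_m e$, let $Y_i$ be its $u$-class, and choose $\mu_i$ satisfying \eqref{eq:mu} for $t=y_i$. Put $y_{i+1}=\mu_i(y_i,y_i)$, so that again $y_{i+1}\equiv_m e$. Then $\mu_i$ maps $Y_i^2$ into $Y_{i+1}$. Define $\iota_i:Y_i\to Y_{i+1}$ by
\[
\iota_i(z)=\mu_i(z,y_i)=\mu_i(y_i,z).
\]

Let $N$ be the direct limit of the sets $Y_i$ along the maps $\iota_i$, and let $0\in N$ be the common image of the $y_i$. For $\theta\in[w,u]$, write $z\equiv_\theta z'$ in $N$ if $z$ and $z'$ have $\theta$-related representatives in some $Y_i$. The representatives then remain $\theta$-related at all later stages, so this assignment preserves finite meets. It preserves finite joins because a path starting in $Y_i$ with steps in $u$ stays in $Y_i$. In particular $N$ is a web. The image of $g\in Y_0$ in $N$ is also written $g$.

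\begin{lem}\label{lem:monoid}
The maps $\mu_i$ induce an operation $+$ on $N$ that makes it a commutative monoid with neutral element $0$. Each $\theta\in[w,u]$ is a congruence of this monoid. Moreover, $kg+r\ne r$ for all $k\ge1$ and all $r\in N$.
\end{lem}

\begin{proof}
The two maps $\iota_{i+1}(\mu_i(z,z'))$ and $\mu_{i+1}(\iota_i(z),\iota_i(z'))$ from $Y_i^2$ to $Y_{i+2}$ are compatible. When one argument is $y_i$, both equal the image of the other argument under $\iota_{i+1}\iota_i$. By Lemma \ref{lem:rigid} they coincide, so $+$ is well defined. It respects each $\theta$ because the $\mu_i$ are polynomials, and $0$ is neutral by the definition of $\iota_i$. The commutative and associative laws hold when at most one argument differs from $0$. By Lemma \ref{lem:rigid} they hold everywhere.

Suppose that $kg+r=r$. If $r'\equiv_\theta r$ with $\theta\in\{a,b\}$, then $kg+r'\equiv_\theta r'$. Also $kg+r'\equiv_c r'$, since $g\equiv_c0$. Hence $kg+r'=r'$. Following a path from $r$ to $0$ with steps in $a$ or $b$ gives $kg=0$.

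By \eqref{eq:mu}, sending an element of $N$ to the $m$-class of a representative is a well-defined monoid homomorphism from $N$ to $A/m$. So $g^k\equiv_m e$, contrary to Lemma \ref{lem:nonunit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $V$ be the tensor product of $\Q$ with the group of differences of $N$. Write $\bar z$ for the image in $V$ of an element $z$ of $N$. Recall that $\bar z=\bar z'$ just in case $lz+r=lz'+r$ for some $l\ge1$ and $r\in N$. By Lemma \ref{lem:monoid}, $\bar g\ne0$. For $\theta\in[w,u]$ put
\[
V_\theta=\{(\bar z-\bar z')/k\mid z\equiv_\theta z',\ k\ge1\}.
\]
This is a subspace, because $\theta$ is a congruence of $N$. Clearly $V_w=0$ and $V_u=V$. Summing along paths gives $V_{\theta\vee\psi}=V_\theta+V_\psi$.

For meets, let $\delta\in V_\theta\cap V_\psi$. With a common denominator $k$,
\[
k\delta=\bar z-\bar z'=\bar t-\bar t',\qquad\text{where }z\equiv_\theta z'\text{ and }t\equiv_\psi t'.
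\]
So for some $l\ge1$ and $r\in N$, the elements $l(z+t')+r$ and $l(z'+t)+r$ are equal. Call this element $s$, and put $s'=l(z'+t')+r$. The first expression for $s$ shows that $s\equiv_\theta s'$, and the second that $s\equiv_\psi s'$. Since $\bar s-\bar s'=lk\delta$, it follows that $\delta\in V_{\theta\wedge\psi}$. The reverse inclusion is trivial.
\end{proof}

So far only the multiplication of $A$ has been used. Part (2) depends on the fact that $L$ consists of \emph{all} congruences of $A$. This enters through Mal'cev's description of principal congruences \cite{Mal54}, which appears as the homogeneity of congruence lattices in \cite[Lemma 3.3]{KH}.

\begin{lem}[Mal'cev]\label{lem:malcev}
A pair $(z,z')$ lies in the congruence generated by $(r,r')$ if and only if there are elements $z=t_0,t_1,\dots,t_k=z'$ and unary polynomials $f_i$ such that $\{t_i,t_{i+1}\}=\{f_i(r),f_i(r')\}$ for all $i<k$.
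\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By part (1), any two of $V_a,V_b,V_c$ are complementary in $V$. Their cosets therefore make $V$ a web, and the natural maps $Y_i\to V$, again written $z\mapsto\bar z$, are compatible. For $n\ge1$ define the subspace
\[
W_n=\{\alpha+n\beta\mid \alpha\in V_a,\ \beta\in V_b,\ \alpha+\beta\in V_c\}.
\]
If $n\ne n'$, then $W_n\cap W_{n'}=0$. To see this, suppose that $\alpha+n\beta=\alpha'+n'\beta'$ with both sides as in the definition. Then $\alpha=\alpha'$, so $\beta-\beta'\in V_b\cap V_c=0$. Hence $(n-n')\beta=0$, and so $\beta=0$ and $\alpha\in V_a\cap V_c=0$.

It now suffices to find, for each $n$, some $\theta_n\in[w,u]$ with $0\ne V_{\theta_n}\subseteq W_n$. Such congruences are pairwise incomparable.

Choose a path $y=z_0,z_1,\dots,z_{2k}=g$ in $Y_0$ with $z_{2i}\equiv_a z_{2i+1}\equiv_b z_{2i+2}$ for $i<k$. For a compatible map $\varphi:Y_0\to V$ put
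\[
\alpha(\varphi)=\sum_{i<k}\bigl(\varphi(z_{2i+1})-\varphi(z_{2i})\bigr),\qquad
\beta(\varphi)=\sum_{i<k}\bigl(\varphi(z_{2i+2})-\varphi(z_{2i+1})\bigr).
\]
Then $\alpha(\varphi)\in V_a$, $\beta(\varphi)\in V_b$, and their sum is $\varphi(g)-\varphi(y)\in V_c$. Thus
\begin{equation}\label{eq:slope}
\alpha(\varphi)+n\beta(\varphi)\in W_n.
\end{equation}

Let $\mathbf s$ be a tuple that lists, for each $i<k$, the point $z_{2i}$ once and the point $z_{2i+1}$ exactly $n$ times. Let $\mathbf s'$ list $z_{2i+1}$ once and $z_{2i+2}$ exactly $n$ times. Pad both tuples with copies of $y$ to a common length $2^j$.

Define polynomials $\nu_i:Y_0^{2^i}\to Y_i$ by
\[
\nu_0(z)=z,\qquad \nu_{i+1}(\mathbf t,\mathbf t')=\mu_i(\nu_i(\mathbf t),\nu_i(\mathbf t')).
\]
On a tuple with $z$ in one position and $y$ in all the others, $\nu_j$ takes the value $\iota_{j-1}\cdots\iota_0(z)$, whichever the position. Put $r=\nu_j(\mathbf s)$ and $r'=\nu_j(\mathbf s')$, and let $\theta_n$ be the congruence generated by $(r,r')$. Since $r,r'\in Y_j$, it belongs to $[w,u]$.

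Let $f$ be a unary polynomial with $f(r)\in Y_l$ for some $l$. Then $f$ maps $Y_j$ into $Y_l$, so $h(\mathbf t)=\overline{f(\nu_j(\mathbf t))}$ is a compatible map from $Y_0^{2^j}$ to $V$. Put
\[
\varphi(z)=h(z,y,\dots,y)-h(y,\dots,y).
\]
The map $\mathbf t\mapsto h(y,\dots,y)+\sum_i\varphi(t_i)$ is compatible too. It agrees with $h$ on tuples having at most one coordinate different from $y$. By Lemma \ref{lem:rigid} it equals $h$. Together with \eqref{eq:slope}, this gives
\begin{equation}\label{eq:link}
\overline{f(r')}-\overline{f(r)}=\alpha(\varphi)+n\beta(\varphi)\in W_n.
\end{equation}

Now let $z,z'\in Y_l$ be related by $\theta_n$. The chain given by Lemma \ref{lem:malcev} stays in $Y_l$, because $\theta_n\le u$. So \eqref{eq:link} applies to each of its links, and $\bar z-\bar z'\in W_n$. Hence $V_{\theta_n}\subseteq W_n$.

Finally, take $f$ to be the identity and $l=j$. Then $\varphi(z)=\bar z$, so $\alpha(\varphi)+\beta(\varphi)=\bar g\ne0$. As $V_a\cap V_b=0$, it follows from \eqref{eq:link} that $\bar r'-\bar r\ne0$. Hence $V_{\theta_n}\ne0$.
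\end{proof}

Several steps above have classical antecedents. Freese, Lampe and Taylor \cite{FLT} derived a term condition from congruences with trivial meets, and Lampe \cite{Lam86} applied such reasoning to equational theories. Lemma \ref{lem:rigid} is an argument of this kind. That a diamond of permuting congruences produces an abelian group is due to Gumm \cite{Gum}, and the passage from a two-sided identity to commutativity resembles the argument of Eckmann and Hilton \cite{EH}. No permutability is available in the present setting. Its place is taken by Lemma \ref{lem:shift} and the direct limit, while Lemma \ref{lem:nonunit} accounts for characteristic $0$.

\end{document}
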